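\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Second Order Asymptotic Development for the Anisotropic Cahn--Hilliard Functional when the Interface Touches the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We compute the second order term in the development by $\Gamma$-convergence of the anisotropic Cahn--Hilliard functional with a mass constraint and boundary value $1$, without assuming that a Wulff shape of the prescribed volume fits in the domain. The potential need not be even, and it may vanish at the wells to any order $\beta>0$. On domains with an exterior ball condition, the result holds for every mass if the anisotropy is of class $C^1$, and for almost every mass if it is an arbitrary norm. For $\beta\le2$ the limit contains a term proportional to the force that the boundary exerts on the interface. On general Lipschitz domains the second order term may fail to exist.
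\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary, and let $\Phi$ be a norm on $\R^n$. This paper concerns the functional
\[
\mathcal W_\e(u):=\int_\Omega\big(W(u)+\e^2\Phi^2(\nabla u)\big)\,dx
\]
under the constraints
\begin{equation}\label{constraint}
u-1\in H^1_0(\Omega),\qquad \int_\Omega u\,dx=m,
\end{equation}
where $|m|<|\Omega|$. The potential $W:\R\to[0,+\infty)$ is continuous and vanishes exactly at $\pm1$. For some $\beta>0$ it satisfies
\begin{equation}\label{W}
\lim_{s\to\pm1}\frac{W(s)}{|s\mp1|^\beta}=\ell_\pm\in(0,+\infty),\qquad
\liminf_{|s|\to\infty}\frac{W(s)}{|s|}>0.
\end{equation}
We set $\mathcal E_\e:=\mathcal W_\e/\e$. On $L^1(\Omega)$ we define $\F_\e(u):=\mathcal E_\e(u)$ if \eqref{constraint} holds, and $\F_\e(u):=+\infty$ otherwise. Let
\[
P(E):=\int_{\partial^*E}\Phi(\nu_E)\dH,\qquad c_W:=2\int_{-1}^1\sqrt W\,ds,\qquad V:=\frac{|\Omega|-m}{2}.
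\]
The first order term in the development of $\mathcal W_\e$, in the sense of \cite{AB}, is the $\Gamma$-limit of $\F_\e$. It is finite only at functions $u_E:=1-2\chi_E$ with $E\subset\Omega$ and $|E|=V$, where it equals $c_WP(E)$ (see \cite{Mod}, \cite{Ste}, \cite{Bou}, \cite[Theorem 2.1]{DFL}). Note that $P(E)$ includes the part of $\partial^*E$ lying on $\partial\Omega$. We put
\[
I(v):=\min\{P(E):\ E\subset\Omega,\ |E|=v\}
\]
and call the minimizers \emph{isoperimetric sets}.

Our aim is to find the next term, namely the $\Gamma$-limit in $L^1(\Omega)$ of
\[
\F^{(2)}_\e:=\frac{\F_\e-c_WI(V)}{\omega_\e},\qquad
\omega_\e:=\begin{cases}\e&\text{if }\beta<2,\\ \e|\log\e|&\text{if }\beta=2,\\ \e^{1/(\beta-1)}&\text{if }\beta>2.\end{cases}
\]
All distances and balls $B_r(x)$ refer to the dual norm $\Phi^\circ$, so that balls are Wulff shapes. Dal Maso, Fonseca, and Leoni \cite{DFL} proved that this $\Gamma$-limit is zero at isoperimetric sets under three assumptions. First, $W$ is even and equals $|s-1|^\beta$ near $1$, with $1<\beta<2$. Second, $\Omega$ contains a ball $B_r(x_0)$ of volume $V$. Third, every such ball can be enlarged, that is,
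\begin{equation}\label{enlarged}
B_r(x_0)\subset B_{r+\delta}(y_0)\subset\Omega\quad\text{for some $y_0$ and some $\delta>0$}.
\end{equation}
Their proof rests on symmetrization, which gives no sharp bound once the ball does not fit. In that case the isoperimetric sets are pressed against $\partial\Omega$. Their shape is not known in general, and they may be singular.

To treat all values of the mass we assume the exterior ball condition
\begin{equation}\tag{H}\label{H}
\R^n\setminus\Omega\ \text{ is a union of closed balls of a fixed radius } r_0>0.
\end{equation}
It holds for every norm if $\Omega$ is convex. It also holds if $\partial\Omega$ is of class $C^{1,1}$ and $\Phi$ is of class $C^{1,1}$ away from the origin. We write $\Phi\in C^1$ for $\Phi\in C^1(\R^n\setminus\{0\})$.

The limit depends on two geometric quantities. For an open set $F$ let
\[
d_F:=\dist(\cdot,F)-\dist(\cdot,\R^n\setminus F),\qquad F^t:=\{d_F<t\}\quad(t\in\R).
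\]
Let $E$ be an isoperimetric set of volume $V$. If $\Phi\in C^1$, we denote by $\lambda_E$ its Lagrange multiplier, that is, the constant anisotropic mean curvature of $\Omega\cap\partial E$; see \eqref{multiplier}. For other norms we put $\lambda_E:=I'(V)$, which exists for a.e.\ $V$. We shall prove under \eqref{H} that the limit in
\begin{equation}\label{mu}
M_E:=\lim_{t\to0+}\frac{P(E)-P(E^{-t})}{t},\qquad \mu_E:=\lambda_EP(E)-M_E
\end{equation}
exists. If $\Phi\in C^1$, then $E$ has a bounded anisotropic mean curvature $H_E\le\lambda_E$, and
\begin{equation}\label{force}
\mu_E=\int_{\partial^*E\cap\partial\Omega}(\lambda_E-H_E)\,\Phi(\nu_E)\dH .
\end{equation}
Thus $\mu_E$ is the total force between the interface and the boundary.

The potential enters through the functions
\begin{gather*}
q(s):=\frac{c_W}{2}(s+1)-2\int_{-1}^s\sqrt W\,\chi_{[-1,1]}\,d\sigma\qquad(s\in\R),\\
T(s):=\begin{cases}\int_s^1W^{-1/2}\,d\sigma&\text{if }\beta<2,\\ 1/(2\sqrt{\ell_+})&\text{if }\beta=2,\\0&\text{if }\beta>2\end{cases}\qquad(|s|<1),
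\end{gather*}
and the constants
\[
a_W:=2\int_{-1}^1\sqrt W\,T\,ds,\qquad b_W:=\int_{-1}^1\frac{q}{\sqrt W}\,ds\ \ \text{if }\beta\le2,\qquad b_W:=0\ \ \text{if }\beta>2.
\]
For $k\ge0$ we also put $\mathcal B(k):=0$ if $\beta<2$, while for $\beta\ge2$
\[
\mathcal B(k):=(\beta-1)\Big(\frac k\beta\Big)^{\frac\beta{\beta-1}}\Big(V\ell_-^{-\frac1{\beta-1}}+(|\Omega|-V)\,\ell_+^{-\frac1{\beta-1}}\Big).
\]

\begin{theorem}\label{main}
Assume \eqref{H}. There is a Lebesgue null set $\mathcal N\subset(0,|\Omega|)$, depending only on $\Omega$ and $\Phi$ and empty if $\Phi\in C^1$, with the following property. If $V\notin\mathcal N$, then $\F^{(2)}_\e$ $\Gamma$-converges in $L^1(\Omega)$ to the functional given by
\begin{equation}\label{limit}
\F^{(2)}(u_E)=\begin{cases}
a_W\,\mu_E+b_W\,\lambda_EP(E)&\text{if }\beta<2,\\[3pt]
\dfrac{c_W}{2\sqrt{\ell_+}}\,\mu_E&\text{if }\beta=2,\\[9pt]
-\mathcal B(c_W|\lambda_E|/2)&\text{if }\beta>2
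\end{cases}
\end{equation}
when $E$ is an isoperimetric set of volume $V$, and by $+\infty$ elsewhere. Moreover $\mu_E\ge0$.
\end{theorem}

Sequences of bounded energy are precompact in $L^1(\Omega)$ by \cite{FT}. Hence
\[
\min_{\eqref{constraint}}\mathcal W_\e=\e c_WI(V)+\e\omega_\e\min\F^{(2)}+o(\e\omega_\e).
\]
If $W$ is even and $\beta<2$, then $b_W=0$ and $a_W=c_W\tau_W$, where $\tau_W:=\int_0^1W^{-1/2}ds$. For the potentials of \cite{DFL} the second order term is therefore $c_W\tau_W\mu_E$. For smooth elliptic norms it vanishes only if $E$ is a union of disjoint equal balls (Proposition \ref{contact}).

When the Wulff shape fits, condition \eqref{H} is not needed. The next result contains the main theorem of \cite{DFL}.

\begin{theorem}\label{wulff}
Let $E=B_r(x_0)\subset\Omega$ have volume $V$. Assume either \eqref{enlarged} or $\Phi\in C^1$. Then the $\Gamma$-limit of $\F^{(2)}_\e$ at $u_E$ exists and is given by \eqref{limit}, with $\lambda_E=(n-1)/r$ and $\mu_E=0$. If $\beta=2$ and \eqref{enlarged} holds, the $\Gamma$-limit of $(\F_\e-c_WI(V))/\e$ at $u_E$ is
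\[
b_W\lambda_EP(E)-\mathcal B(c_W\lambda_E/2).
\]
Under \eqref{enlarged}, $\Omega$ need not be connected.
\end{theorem}

The later works closest to ours deal with the Euclidean norm on smooth domains. Leoni and Murray \cite{LM}, \cite{LM2} solved the problem with a mass constraint and no boundary condition, for $1<\beta\le2$ and $W$ not necessarily even. Terms of the type $b_W$ and, for $\beta=2$, of the type $\mathcal B$ first appeared there. Dirichlet data without a mass constraint were studied by Fonseca, Kreutz, and Leoni \cite{FKL1}, \cite{FKL2} for $\beta=2$, and by Colasanto and Steinke \cite{CS} for $1<\beta<2$. The scale $\e|\log\e|$ and the constant in the second line of \eqref{limit} were found in \cite{FKL2}. These three papers assume that the first order minimizer is constant, so that there is no interface in $\Omega$, and they slice along the normals to $\partial\Omega$. In our problem a free interface and a boundary layer are present together, and they meet along an unknown set.

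We close with some comments on the assumptions. For norms that are not $C^1$, condition \eqref{enlarged} cannot be removed from Theorem \ref{wulff}, nor from the theorem of \cite{DFL}: see Example \ref{Lshape}, where $I$ has a corner at $V$. For such norms we do not know whether the $\Gamma$-limit exists at every $V\in\mathcal N$. Finally, \eqref{H} cannot simply be dropped from Theorem \ref{main}.

\begin{theorem}\label{negative}
Let $n=2$, $\Phi(\xi)=|\xi|$, and $W(s)=(1-s^2)^2$. There are a star-shaped Lipschitz domain $\Omega$ and a mass $m$ such that
\[
\liminf_{\e\to0+}\,\min\F_\e^{(2)}\le0<\limsup_{\e\to0+}\,\min\F^{(2)}_\e .
\]
In particular, $\F^{(2)}_\e$ has no $\Gamma$-limit.
\end{theorem}

\section{Preliminaries}

We write $F_j\to F$ for $|F_j\triangle F|\to0$, and we put $\kappa:=|B_1(0)|$. Then $P(B_r(x))=n\kappa r^{n-1}$, and the Wulff inequality reads $P(F)\ge n\kappa^{1/n}|F|^{(n-1)/n}$ (see \cite{FM}). If $K$ is closed, then $\Phi(\nabla\dist(\cdot,K))=1$ a.e.\ outside $K$. In particular, the positive level sets of $\dist(\cdot,K)$ are null. We shall use the coarea formula
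\[
\int\psi(u)\Phi(\nabla u)\,dx=\int\psi(s)P(\{u<s\})\,ds .
\]

Let $\Psi_\tau$ be the flow of a field $X\in C^\infty_c(\R^n;\R^n)$, and let $F$ have finite perimeter and outer normal $\nu$. We have $P(\Psi_\tau(F))=\int_{\partial^*F}\Phi((\operatorname{cof}\nabla\Psi_\tau)\nu)\dH$. For $|\tau|\le1$, with constants independent of $F$,
\begin{gather}
P(\Psi_\tau(F))\le(1+C|\tau|)P(F),\qquad |\Psi_\tau(F)|=|F|+\tau\int_F\dv X\,dx+O(\tau^2),\label{flow}\\
|\Psi_\tau(F)\triangle F|\le|\tau|e^{C|\tau|}\int_{\partial^*F}|X\cdot\nu|\dH .\label{flow2}
\end{gather}
The last inequality follows by integrating $\partial_\tau(f\circ\Psi_\tau)=(X\cdot\nabla f)\circ\Psi_\tau$ for mollifications $f$ of $\chi_F$. If $\Phi\in C^1$, then, uniformly in $F$,
\begin{equation}\label{firstvar}
P(\Psi_\tau(F))=P(F)+\tau\,\delta P(F;X)+o(\tau)P(F),
\end{equation}
where
\[
\delta P(F;X):=\int_{\partial^*F}\big(\Phi(\nu)\dv X-\nu\cdot\nabla X\,\nabla\Phi(\nu)\big)\dH .
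\]
Since $\Omega$ is connected, every $F\subset\Omega$ with $0<|F|<|\Omega|$ admits $X\in C_c^\infty(\Omega;\R^n)$ with $\int_F\dv X\,dx=1$. So for $\Phi\in C^1$ the multiplier rule gives, for each isoperimetric set $E$ of volume $V$, a unique number $\lambda_E$ such that
\begin{equation}\label{multiplier}
\delta P(E;X)=\lambda_E\int_E\dv X\,dx\qquad\text{for all }X\in C^\infty_c(\Omega;\R^n).
\end{equation}

Let $\mathcal Z$ be the set of fields $Z\in C_c^\infty(\R^n;\R^n)$ with $\Phi^\circ(Z)\le1$. For $Z\in\mathcal Z$ put
\[
e(F;Z):=P(F)-\int_F\dv Z\,dx=\int_{\partial^*F}|\Phi(\nu)-Z\cdot\nu|\dH .
\]
By duality, $\inf_{Z\in\mathcal Z}e(F;Z)=0$. The following variant of Reshetnyak's theorem does not require strict convexity of $\Phi$.

\begin{lemma}\label{resh}
If $\Phi\in C^1$, $F_j\to F$, and $P(F_j)\to P(F)<\infty$, then $\delta P(F_j;X)\to\delta P(F;X)$ for every $X$.
\end{lemma}

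\begin{proof}
If $|\nu|=1$ and $\Phi^\circ(z)\le1$, then $z\cdot\nu=\Phi(\nu)$ only for $z=\nabla\Phi(\nu)$. By compactness, for each $\eta>0$ there is $C_\eta\ge1$ such that $|\nabla\Phi(\nu)-z|\le\eta+C_\eta(\Phi(\nu)-z\cdot\nu)$ for all such $\nu$ and $z$. Hence, for every set $G$ of finite perimeter and every $Z\in\mathcal Z$,
\[
\Big|\delta P(G;X)-\int_G\dv\big(Z\dv X-\nabla X\,Z\big)dx\Big|\le C_X\big(\eta P(G)+C_\eta e(G;Z)\big).
\]
Both the volume integral and $e(\cdot\,;Z)$ pass to the limit along $F_j$. It remains to choose first $\eta$ small, and then $Z$ with $C_\eta e(F;Z)$ small.
\end{proof}

\begin{lemma}\label{mass}
Let $u_\e-1\in H^1_0(\Omega)$, let $u_\e\to u_E$ in $L^1(\Omega)$ with $|E|=V$, and let $\mathcal E_\e(u_\e)$ be bounded. Then there are $\tilde u_\e\to u_E$ such that, for small $\e$,
\[
\F_\e(\tilde u_\e)\le\mathcal E_\e(u_\e)+C\Big|\int_\Omega u_\e\,dx-m\Big|.
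\]
\end{lemma}

\begin{proof}
Take $X\in C_c^\infty(\Omega;\R^n)$ with $\int_E\dv X\,dx=1$. A change of variables gives $\mathcal E_\e(u_\e\circ\Psi_{-\tau})\le(1+C|\tau|)\mathcal E_\e(u_\e)$ and, as $(\e,\tau)\to0$,
\[
\int_\Omega(1-u_\e\circ\Psi_{-\tau})\,dx=\int_\Omega(1-u_\e)\,dx+(2+o(1))\tau .
\]
Choose $\tau$ so that $\tilde u_\e:=u_\e\circ\Psi_{-\tau}$ has mass $m$.
\end{proof}

The next two lemmas are consequences of \eqref{H}.

\begin{lemma}\label{cut}
Assume \eqref{H}. If $t\ge0$ and $|F|<\infty$, then
\[
P(F\cap\Omega^{-t})\le P(F)+\frac n{r_0}|F\setminus\Omega^{-t}|.
\]
\end{lemma}

\begin{proof}
Let $B=B_r(y)$. The divergence theorem for the field $(x-y)/r$ gives $P(B\setminus F)\ge\frac nr|B\setminus F|$. Moreover $P(B)=\frac nr|B|$ and $P(F\setminus B)+P(B\setminus F)\le P(F)+P(B)$. Therefore
\[
P(F\setminus B)\le P(F)+\frac nr|F\cap B|.
\]
By \eqref{H}, $\R^n\setminus\Omega^{-t}=\{\dist(\cdot,K)\le r_0+t\}$ for a closed set $K$. Up to a null set this is a countable union of balls of radius $r_0+t$. Remove them from $F$ one at a time and use lower semicontinuity.
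\end{proof}

\begin{lemma}\label{boundary}
Assume \eqref{H}. Let $\phi\in H^1(\R^n)$ vanish a.e.\ outside $\Omega$, and let $\Phi(\nabla\phi)\le1+f$ with $f\ge0$. Then for $0<\eta<1$ and $0<t\le r_0$,
\[
\big|\{\phi>(1+3\eta)t\}\setminus\Omega^{-t}\big|\le(3/\eta)^{n+2}\|f\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Call this set $A$. Each $x\in A$ is within distance $t$ of a point of $\R^n\setminus\Omega$, and that point lies in a closed ball of radius $\eta t$ disjoint from $\Omega$. So the set
\[
Y_x:=\{y:\ \Phi^\circ(y)\le(1+2\eta)t,\ x+y\notin\Omega\}
\]
has measure at least $\kappa(\eta t)^n$. For a.e.\ $(x,y)$ with $x\in A$ and $y\in Y_x$,
\[
(1+3\eta)t<\phi(x)-\phi(x+y)\le(1+2\eta)t\Big(1+\int_0^1f(x+\sigma y)\,d\sigma\Big).
\]
Hence $(\eta/3)^2\le\int_0^1f^2(x+\sigma y)\,d\sigma$. Integrating over these pairs, we get $|A|\,\kappa(\eta t)^n(\eta/3)^2\le\kappa(3t)^n\|f\|^2_{L^2}$.
\end{proof}

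Finally, as in \cite{Mod} and \cite{FKL2}, we regularize the optimal profile. For $|s|\le1$ set
\[
\gamma_\e:=\e^{1/2}|\log\e|^{1/4},\qquad g_\e:=\max\{\sqrt W,\gamma_\e\},\qquad t_\e(s):=\e\int_s^1\frac{d\sigma}{g_\e(\sigma)} .
\]
Then $\gamma_\e^{1+2/\beta}=o(\omega_\e)$. This is clear for $\beta=2$. In the other cases it holds because $\frac12+\frac1\beta$ exceeds $1$ if $\beta<2$, and exceeds $\frac1{\beta-1}$ if $\beta>2$. By \eqref{W}, the set $\{\sqrt W<\gamma_\e\}$ has measure $O(\gamma_\e^{2/\beta})$. Therefore
\begin{equation}\label{excess}
\int_{-1}^1\Big|g_\e+\frac W{g_\e}-2\sqrt W\Big|\,ds=\int_{-1}^1\frac{(g_\e-\sqrt W)^2}{g_\e}\,ds\le C\gamma_\e^{1+2/\beta}=o(\omega_\e).
\end{equation}
Moreover,
\begin{equation}\label{width}
0\le t_\e\le C\omega_\e\ \text{ on }[-1,1],\qquad t_\e/\omega_\e\to T\ \text{ pointwise on }(-1,1).
\end{equation}
For $\beta<2$ this is dominated convergence. For $\beta=2$, the integral of $1/g_\e$ over a one-sided neighborhood of $\pm1$ is $(\ell_\pm^{-1/2}+o(1))|\log\gamma_\e|$. For $\beta>2$ we have $t_\e(-1)\le C\e\gamma_\e^{2/\beta-1}\le C\gamma_\e^{1+2/\beta}=o(\omega_\e)$.

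\section{The Constrained Wulff Problem}

Let $E$ be an isoperimetric set of volume $V$, open and with $|\partial E|=0$, and let $\lambda,\mu\in\R$. The geometry enters the $\Gamma$-limit through the following two properties.

\begin{itemize}
\item[(L)] For $t\ge0$ and $F\subset\Omega^{-t}$, as $|F\triangle E|+t\to0$,
\[
P(F)\ge P(E)+\lambda(|F|-V)+\mu t-o(1)\big(\big||F|-V\big|+t\big).
\]
\item[(U)] There are open sets $F_a\subset\Omega$, defined for small $|a|$, such that $d_{F_a}\to d_E$ uniformly as $a\to0$ and, as $|a|+t\to0$ with $t\ge0$,
\begin{align*}
|F_a^{-t}|&=V+a-tP(E)+o(|a|+t),\\
P(F_a^{-t})&\le P(E)+\lambda\big(a-tP(E)\big)+\mu t+o(|a|+t).
\end{align*}
\end{itemize}
We denote by (L$_0$) the case $t=0$ of (L). The main result of this section is the following.

\begin{theorem}\label{geometry}
Assume \eqref{H}. The limit $M_E$ in \eqref{mu} exists for every isoperimetric set with $0<|E|<|\Omega|$. There is a null set $\mathcal N$, empty if $\Phi\in C^1$, such that every isoperimetric set $E$ of volume $V\notin\mathcal N$ satisfies {\rm(L)} and {\rm(U)} with $\lambda=\lambda_E$ and $\mu=\mu_E$. Moreover $\mu_E\ge0$.
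\end{theorem}

A set $F$ with $0<|F|<\infty$ is called \emph{$\Lambda$-minimal} if
\[
P(F)\le P(G)+\Lambda|F\triangle G|\quad\text{for every $G\subset\R^n$ of finite measure.}
\]
Such sets satisfy two-sided volume density estimates. The constants depend only on $n$, $\Lambda$, and the bounds of $\Phi$ on the unit sphere; the proof of \cite[Theorem 21.11]{Mag} applies to every norm. We may therefore take $F$ open and bounded, with $\partial F=\operatorname{spt}D\chi_F$ and $\mathcal H^{n-1}(\partial F\setminus\partial^*F)=0$. If $\Lambda$-minimal sets $F_j$ converge to a $\Lambda$-minimal set $F$, then $P(F_j)\to P(F)$ by definition, and $d_{F_j}\to d_F$ uniformly by the density estimates.

If $\Phi\in C^1$, then \eqref{flow2} and \eqref{firstvar} give $|\delta P(F;X)|\le\Lambda\int_{\partial^*F}|X\cdot\nu|\dH$. Hence there is a function $H_F$, with $|H_F|\le\Lambda$, such that
\[
\delta P(F;X)=\int_{\partial^*F}H_F\,X\cdot\nu\dH\qquad\text{for all }X\in C_c^\infty(\R^n;\R^n).
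\]

We call $\Phi$ \emph{smooth and elliptic} if it is $C^\infty$ away from $0$ and $\nabla^2\Phi(\nu)$ is positive definite on $\nu^\perp$ for all $\nu\ne0$. For such norms we use two known results.

\begin{itemize}
\item[(R1)] (See \cite{Bom}, \cite{DS}, \cite{DPM}.) If $F$ is $\Lambda$-minimal and $x\in\partial F$, then the blow-ups of $F$ at $x$ subconverge in $L^1_{\rm loc}$ to a local minimizer $G$ of $P$ with $0\in\partial G$. If $G$ coincides with a half-space near $0$, then $\partial F$ is a $C^{1,\alpha}$ hypersurface near $x$.
\item[(R2)] (The strong maximum principle of \cite{SW}.) If a local minimizer $G$ of $P$ lies in a half-space $\Pi$ and $\partial G$ meets $\partial\Pi$, then $\partial\Pi\subset\partial G$.
\end{itemize}

\begin{lemma}\label{touch}
Let $\Phi$ be smooth and elliptic and let $F$ be $\Lambda$-minimal. If $x\in\partial F$ lies on the boundary of a ball contained in $F$ or in $\R^n\setminus F$, then $\partial F$ is a $C^{1,\alpha}$ hypersurface near $x$.
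\end{lemma}

\begin{proof}
Let $G$ be as in (R1). Passing to the complement if necessary, we have $G\subset\Pi$ for a half-space $\Pi$ with $0\in\partial\Pi$. By (R2) and $\mathcal H^{n-1}(\partial G\setminus\partial^*G)=0$, the set $G$ has density $1/2$ at $\mathcal H^{n-1}$-a.e.\ point of $\partial\Pi$. So $G':=\Pi\setminus G$ has density $0$ at these points, and $P(G;B)=P(\Pi;B)+P(G';B)$ in every ball $B$.

For every competitor $G''$ of $G'$ we have $P(\Pi\triangle G'';B)\le P(\Pi;B)+P(G'';B)$. It follows that $G'$ is a local minimizer too. If $0\in\partial G'$, then (R2) would give it density $1/2$ a.e.\ on $\partial\Pi$, which is impossible. Hence $G=\Pi$ near $0$, and (R1) applies.
\end{proof}

We next estimate parallel sets for an arbitrary norm. For smooth norms the computation is that of Heintze and Karcher \cite{HK}; see \cite{DM}, \cite{DKS} for its use on singular sets. What matters here is that the constants do not depend on the ellipticity.

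\begin{proposition}\label{steiner}
Let $\Lambda>0$ and $\Lambda_1:=\Lambda+1$. There is a real function $M$ on the class of $\Lambda$-minimal sets, upper semicontinuous in $L^1$, such that for $|t|\le1/\Lambda_1$
\begin{gather}
P(F^t)\le P(F)+tM(F)+\Lambda_1^2P(F)t^2,\label{st1}\\
\big||F^t|-|F|-tP(F)\big|\le2\Lambda_1P(F)t^2 .\label{st2}
\end{gather}
If $\Phi\in C^1$, one can take $M(F)=\int_{\partial^*F}H_F\Phi(\nu)\dH$, and this function is continuous.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{We approximate $F$ by sets of smooth prescribed curvature.}

Take smooth elliptic norms $\Phi_k$ converging to $\Phi$ uniformly on the unit sphere, and let $P_k$ be the associated perimeters. Let $f_k$ be standard mollifications of $f:=\Lambda_1(2\chi_F-1)$. By the direct method, $P_k(G)-\int_Gf_k\,dx$ has a minimizer $F_k$ among sets of finite measure. Compare it with $F$ and use $\|f_k-f\|_{L^1}\to0$. We obtain
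\[
P(F_k)+\Lambda_1|F_k\triangle F|\le P(F)+o(1)\le P(F_k)+\Lambda|F_k\triangle F|+o(1).
\]
So $F_k\to F$, and both $P(F_k)$ and $P_k(F_k)$ tend to $P(F)$.

Each $F_k$ is $\Lambda_1$-minimal for $P_k$ and has mean curvature $f_k$. By the density estimates, its signed distance $d_k$ with respect to $\Phi_k^\circ$ converges locally uniformly to $d_F$. Hence $F_k^t:=\{d_k<t\}\to F^t$.

\smallskip\noindent\textbf{Step 2.} \emph{We estimate the parallel sets of $F_k$.}

Let $d_k(y)=t\ne0$, and let $x\in\partial F_k$ be a nearest point to $y$. By Lemma \ref{touch} and elliptic regularity, $\partial F_k$ is smooth near $x$, and
\[
y=Y(x):=x+t\nabla\Phi_k(\nu(x)).
\]
The differential of $\nabla\Phi_k\circ\nu$ at $x$ maps $\nu(x)^\perp$ to itself. It has real eigenvalues $\kappa_i$, whose sum is $f_k(x)$. Comparison with the touching ball gives $1+t\kappa_i\ge0$.

Thus $\partial F_k^t$ is covered by the image under $Y$ of a set of regular points at which the differential of $Y$ preserves the tangent plane and has Jacobian $\prod_i(1+t\kappa_i)\le e^{tf_k}$. Recall that $e^\sigma\le1+\sigma+\sigma^2$ for $|\sigma|\le1$. The area formula gives, for $|t|\le1/\Lambda_1$,
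\[
P_k(F_k^t)\le(1+\Lambda_1^2t^2)P_k(F_k)+tM_k,\qquad M_k:=\int_{\partial^*F_k}f_k\Phi_k(\nu)\dH .
\]

\smallskip\noindent\textbf{Step 3.} \emph{We pass to the limit.}

By lower semicontinuity, \eqref{st1} holds with any cluster point of $\{M_k\}$ in place of $M(F)$. For a general norm, let $M(F)$ be the largest number in $[-\Lambda_1P(F),\Lambda_1P(F)]$ for which \eqref{st1} holds. That inequality is stable under convergence of $\Lambda$-minimal sets, so $M$ is upper semicontinuous.

By \eqref{st1} we have $P(F^s)\le3P(F)$ for $|s|\le1/\Lambda_1$. Since $|F^t|-|F|=\int_0^tP(F^s)\,ds$, this gives $|F^s\triangle F|\le3|s|P(F)$. By $\Lambda$-minimality, $P(F^s)\ge(1-3\Lambda|s|)P(F)$. Together with \eqref{st1}, this yields $|P(F^s)-P(F)|\le3\Lambda_1|s|P(F)$, and \eqref{st2} follows by integration.

If $\Phi\in C^1$, define instead $M(F):=\int_{\partial^*F}H_F\Phi(\nu)\dH$. Then
\[
|M(F)-\delta P(F;Z)|\le\Lambda\,e(F;Z)\qquad\text{for all }Z\in\mathcal Z .
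\]
Since $\inf_Ze(F;Z)=0$, Lemma \ref{resh} shows that $M$ is continuous. By convexity $\nabla\Phi_k\to\nabla\Phi$ uniformly on the unit sphere, so in the same way
\[
|M_k-\delta P(F_k;Z)|\le\Lambda_1e(F_k;Z)+o(1).
\]
Hence $M_k\to M(F)$, and \eqref{st1} holds with this choice of $M$.
\end{proof}

The next lemma combines volume-fixing variations (see \cite[Lemma 17.21]{Mag}) with a selection argument in the spirit of \cite{CL}.

\begin{lemma}\label{select}
Let $J\subset(0,|\Omega|)$ be a compact interval. There are $\Lambda,t_0>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] $P(F)\ge I(v)-\Lambda\big||F|-v\big|$ for all $v\in J$ and $F\subset\Omega$. In particular, $I$ is Lipschitz on $J$.
\item[\rm(ii)] Assume \eqref{H}. Let $0\le t\le t_0$, $F\subset\Omega^{-t}$, $|F|\in J$, and $P(F)\le I(|F|)+1$. Then there is a $\Lambda$-minimal set $G\subset\Omega^{-t}$ with
\[
|G|=|F|,\qquad P(G)+|G\triangle F|\le P(F).
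\]
In particular, isoperimetric sets with volume in $J$ are $\Lambda$-minimal.
\end{itemize}
\end{lemma}

\begin{proof}
Cutting $\Omega$ with half-spaces shows that $L:=1+\sup I$ is finite. Let $J'\subset(0,|\Omega|)$ be a compact neighborhood of $J$. The sets $A\subset\Omega$ with $P(A)\le L$ and $|A|\in J'$ form a compact subset of $L^1$. So there are finitely many fields in $C_c^\infty(\Omega;\R^n)$ such that each of these sets satisfies $\int_A\dv X\,dx>1$ for one of them. Choose $t_0$ so that $\Omega^{-t_0}$ contains their supports.

By \eqref{flow} and \eqref{flow2} there are $a_0,C>0$ with the following property. If $0\le t\le t_0$, $A\subset\Omega^{-t}$, $P(A)\le L$, $v\in J$, and $||A|-v|\le a_0$, then some $A'\subset\Omega^{-t}$ satisfies
\begin{equation}\label{fix}
|A'|=v,\qquad P(A')+|A'\triangle A|\le P(A)+C\big||A|-v\big| .
\end{equation}
This proves (i) for $\Lambda\ge\max\{C+1,L/a_0\}$, since the inequality is trivial when $P(F)>L$ or $||F|-v|>a_0$.

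For (ii), take also $\Lambda\ge n/r_0$. Let $G$ minimize $P(G)+|G\triangle F|$ among the subsets of $\Omega^{-t}$ of volume $|F|$. We claim that $P(G)\le P(A)+\Lambda|G\triangle A|$ for every $A\subset\Omega^{-t}$. This is trivial if $P(A)>L$ or $|G\triangle A|>a_0$. Otherwise \eqref{fix} with $v=|F|$ gives
\[
P(G)\le P(A')+|G\triangle A'|\le P(A)+(C+1)|G\triangle A|.
\]
By Lemma \ref{cut} the claim extends to all $A\subset\R^n$ of finite measure. The open representative of $G$ lies in $\Omega^{-t}$ because of \eqref{H}. If $F$ is isoperimetric, then $G=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}]
Let $E$ be isoperimetric of volume $V$. Fix $J$ containing $V$ in its interior. Let $\Lambda$ and $M$ be given by Lemma \ref{select} and Proposition \ref{steiner}.

\smallskip\noindent\textbf{Step 1.} \emph{Let $t_j\to0$ with $t_j\ge0$, and let $F_j\subset\Omega^{-t_j}$ satisfy $F_j\to E$ and $\limsup_jP(F_j)\le P(E)$. Then there are sets $A_j\subset\Omega$ with $A_j\to E$ and}
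\begin{equation}\label{push}
|A_j|=|F_j|+t_jP(E)+o(t_j),\qquad P(A_j)\le P(F_j)+t_jM(E)+o(t_j).
\end{equation}

Let $G_j\subset\Omega^{-t_j}$ be given by Lemma \ref{select}(ii). Since $P(G_j)\ge I(|F_j|)\to P(E)$, we have $|G_j\triangle F_j|\to0$. So $G_j\to E$, $P(G_j)\to P(E)$, and $\limsup_jM(G_j)\le M(E)$. The sets $A_j:=G_j^{t_j}$ lie in $\Omega$, and they satisfy \eqref{push} by Proposition \ref{steiner}.

\smallskip\noindent\textbf{Step 2.} \emph{The limit $M_E$ exists and equals $M(E)$.}

By \eqref{st1}, $P(E^{-t})\le P(E)-tM(E)+o(t)$. Apply Step 1 to $F_j=E^{-t_j}$. By \eqref{st2} we have $|A_j|=V+o(t_j)$, so $P(A_j)\ge P(E)-o(t_j)$ by Lemma \ref{select}(i). Now \eqref{push} gives the opposite inequality.

\smallskip\noindent\textbf{Step 3.} \emph{If {\rm(L$_0$)} holds with some $\lambda$, then {\rm(L)} holds with $\mu:=\lambda P(E)-M_E$, and $\mu\ge0$.}

Suppose that $(F_j,t_j)$ violates (L) with a fixed positive constant in place of $o(1)$. Then $\limsup_jP(F_j)\le P(E)$, so Step 1 applies. Property (L$_0$) for $A_j$ and \eqref{push} give
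\[
P(F_j)\ge P(E)+\lambda\big(|F_j|-V+t_jP(E)\big)-t_jM_E-o(1)\big(\big||F_j|-V\big|+t_j\big),
\]
which is a contradiction. Applying (L$_0$) to $E^{-t}$ gives $M_E\le\lambda P(E)$.

\smallskip\noindent\textbf{Step 4.} \emph{We prove the theorem for $\Phi\in C^1$.}

For any norm, Proposition \ref{steiner} shows that (U) holds with $\lambda_E$ and $\mu_E$ as soon as there are $\Lambda$-minimal sets $F_a\subset\Omega$ such that, as $a\to0$,
\begin{equation}\label{goal}
\begin{gathered}
F_a\to E,\qquad M(F_a)\to M_E,\\
|F_a|=V+a+o(a),\qquad P(F_a)\le P(E)+\lambda_Ea+o(a).
\end{gathered}
\end{equation}
So it remains to prove (L$_0$) and \eqref{goal}.

Fix $X\in C_c^\infty(\Omega;\R^n)$ with $\int_E\dv X\,dx=1$. A sequence $F_j\to E$ violating (L$_0$) satisfies $P(F_j)\to P(E)$. By \eqref{flow} there are $\tau_j=(1+o(1))(V-|F_j|)$ with $|\Psi_{\tau_j}(F_j)|=V$. By \eqref{firstvar}, Lemma \ref{resh}, and \eqref{multiplier},
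\[
P(E)\le P(\Psi_{\tau_j}(F_j))=P(F_j)+(\lambda_E+o(1))(V-|F_j|).
\]
This is a contradiction, so (L$_0$) holds. To obtain \eqref{goal}, apply Lemma \ref{select}(ii) to $\Psi_a(E)$ and use the continuity of $M$.

\smallskip\noindent\textbf{Step 5.} \emph{We prove the theorem for a general norm.}

Here a density argument replaces the continuity of $M$. Let $\{\mathcal U_k\}$ be a countable base of the topology of $L^1(\Omega)\times\R$, and set
\[
S_k:=\{|F|:\ F\text{ isoperimetric},\ 0<|F|<|\Omega|,\ (\chi_F,M_F)\in\mathcal U_k\}.
\]
Let $\mathcal N$ consist of the points of $(0,|\Omega|)$ where $I$ is not differentiable, together with those that belong to some $\overline{S_k}$ without being points of density one of $\overline{S_k}$. By Lemma \ref{select}(i) and Lebesgue's theorem, $\mathcal N$ is null.

Let $V\notin\mathcal N$. Since $P(F)\ge I(|F|)$, property (L$_0$) holds with $\lambda=I'(V)$. For each $i\ge1$ choose $\mathcal U_{k(i)}$ of diameter less than $1/i$ containing $(\chi_E,M_E)$. Then $V$ is a point of density one of $\overline{S_{k(i)}}$. So there are numbers $a_i\downarrow0$ such that
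\[
\dist(V+a,S_{k(i)})<|a|/i\qquad\text{for }0<|a|\le a_i .
\]
For $a_{i+1}<|a|\le a_i$, choose an isoperimetric set $F_a$ with $(\chi_{F_a},M_{F_a})\in\mathcal U_{k(i)}$ and $||F_a|-V-a|<|a|/i$. Put $F_0:=E$. For small $|a|$ these sets are $\Lambda$-minimal, and $M(F_a)=M_{F_a}$ by Step 2. Since $P(F_a)=I(|F_a|)$, they satisfy \eqref{goal}.
\end{proof}

\begin{proposition}\label{contact}
Assume \eqref{H} and $\Phi\in C^1$, and let $E$ be isoperimetric of volume $V$. Then $H_E\le\lambda_E$ a.e.\ on $\partial^*E$, and \eqref{force} holds. If $\Phi$ is smooth and elliptic, then $\mu_E=0$ if and only if $E$ is a finite union of disjoint balls of equal radius.
\end{proposition}

\begin{proof}
By \eqref{multiplier}, $H_E=\lambda_E$ a.e.\ on $\Omega\cap\partial^*E$. Since $M_E=M(E)$, this gives \eqref{force}.

Let $X\in C_c^\infty(\R^n;\R^n)$, $\tau>0$, and $A:=\Psi_\tau(E)$. By $\Lambda$-minimality,
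\[
P(A\cap E)\le P(A)+P(E)-P(A\cup E)\le P(A)+\Lambda|A\setminus E|.
\]
By \eqref{flow} and \eqref{flow2}, $|A\setminus E|\le\tau\int_{\partial^*E}(X\cdot\nu)^+\dH+o(\tau)$. Apply (L$_0$) to $A\cap E$, divide by $\tau$, and let $\tau\to0$. We find
\[
\int_{\partial^*E}(H_E-\lambda_E)X\cdot\nu\dH\ge-(\Lambda+|\lambda_E|)\int_{\partial^*E}(X\cdot\nu)^+\dH .
\]
Letting $X\to-\chi_{\{H_E>\lambda_E\}}\nu$ in $L^1(\partial^*E)$ gives $H_E\le\lambda_E$.

Thus $\mu_E=0$ exactly when $H_E$ is constant, that is, when $E$ is a volume-constrained critical point of $P$ in $\R^n$. For smooth elliptic norms, \cite{DKS} shows that the critical points with $\mathcal H^{n-1}(\partial E\setminus\partial^*E)=0$ are the finite unions of disjoint equal balls.
\end{proof}

\section{The Liminf Inequality}

Put $\theta_\e:=\e$ if $\beta\le2$, and $\theta_\e:=\e^{1/(\beta-1)}$ if $\beta>2$. Thus $\theta_\e=\omega_\e$ for $\beta\ne2$, while $\theta_\e=o(\omega_\e)$ for $\beta=2$. Given $E$ and $\lambda$, set
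\[
\mathcal G:=b_W\lambda P(E)-\mathcal B(c_W|\lambda|/2).
\]
The function $\mathcal B$ comes from the identity
\begin{equation}\label{legendre}
\min_{y\in\R}\big(\ell|y|^\beta-k|y|\big)=-(\beta-1)(k/\beta)^{\frac\beta{\beta-1}}\,\ell^{-\frac1{\beta-1}}\qquad(\beta>1,\ k\ge0).
\end{equation}

\begin{theorem}\label{liminf}
Let $E$ be an isoperimetric set of volume $V$ satisfying {\rm(L$_0$)}, and let $u_\e\to u_E$ in $L^1(\Omega)$. Then
\begin{equation}\label{lb1}
\liminf_{\e\to0+}\frac{\F_\e(u_\e)-c_WP(E)}{\theta_\e}\ge\mathcal G .
\end{equation}
If, in addition, \eqref{H} and {\rm(L)} hold, then
\begin{equation}\label{lb2}
\liminf_{\e\to0+}\frac{\F_\e(u_\e)-c_WP(E)-\theta_\e\mathcal G}{\omega_\e}\ge a_W\mu .
\end{equation}
\end{theorem}

\begin{proof}
The plan is as follows. We complete the square in the energy as in \cite{Mod}, after tilting the potential to account for the mass constraint. Applying (L$_0$) to the sublevel sets of $u_\e$ then gives \eqref{lb1}, together with a bound on the square. This bound forces the sublevel sets to stay away from $\partial\Omega$, and (L) turns their distance into energy.

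We may work along a sequence $\e\to0$ on which $\F_\e(u_\e)\le c_WP(E)+C\omega_\e$. Write $u=u_\e$, extended by $1$ outside $\Omega$. Set $\rho(s):=\big||s|-1\big|$ and $N_\e:=\int_\Omega\rho(u)\,dx$. For $|s|<1$ let
\[
E_s:=\{u<s\},\qquad R(s):=P(E_s)-P(E)-\lambda(|E_s|-V).
\]

\noindent\textbf{Step 1.} \emph{The mass constraint implies}
\begin{equation}\label{massid}
\int_{-1}^12\sqrt{W(s)}\,(|E_s|-V)\,ds=\int_\Omega q(u)\,dx,\qquad
\int_{-1}^1\big||E_s|-V\big|\,ds\le2N_\e .
\end{equation}

The identity follows from Fubini's theorem and $V=\frac12\int_\Omega(1-u)\,dx$. Fubini's theorem also gives $\int_{-1}^1\big||E_s|-|E_0|\big|\,ds\le N_\e$. Finally, $|u-u_{E_0}|=\rho(u)$, so
\[
2\big||E_0|-V\big|=\Big|\int_\Omega(u-u_{E_0})\,dx\Big|\le N_\e .
\]

\smallskip\noindent\textbf{Step 2.} \emph{We complete the square.}

Fix $\delta>0$ and put $h:=\lambda q-\delta\rho$. The function $q$ is Lipschitz and $C^1$, with $q(\pm1)=0$ and $q'(\pm1)=c_W/2$. In particular $|h|\le C\rho$. Define
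\[
\psi_\e:=\sqrt{(W+\e h)^+}\;\chi_{[-1,1]},\qquad D_\e:=\frac1\e\int_\Omega\big(\e\Phi(\nabla u)-\psi_\e(u)\big)^2dx .
\]
On $(-1,1)$ we have $|\psi_\e^2-W|\le\e|h|$, and hence
\begin{equation}\label{psi}
|\psi_\e-\sqrt W|\le C\min\{\e\rho^{1-\beta/2},\sqrt{\e\rho}\}.
\end{equation}
By the coarea formula,
\[
\F_\e(u)=D_\e+\int_{-1}^12\psi_\e(s)P(E_s)\,ds+\frac1\e\int_\Omega(W-\psi_\e^2)(u)\,dx .
\]
By \eqref{massid} and \eqref{psi},
\[
\lambda\int_{-1}^12\psi_\e(s)(|E_s|-V)\,ds=\int_\Omega h(u)\,dx+(\delta+o(1))N_\e .
\]
Since $W+\e h-\psi_\e^2\ge-(W+\e h)^-$ on $\R$, we obtain
\begin{equation}\label{square}
\begin{split}
\F_\e(u)\ge{}&P(E)\int_{-1}^12\psi_\e\,ds-\frac1\e\int_\Omega(W+\e h)^-(u)\,dx\\
&+D_\e+\int_{-1}^12\psi_\e R\,ds+(\delta+o(1))N_\e .
\end{split}
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{The first two terms on the right of \eqref{square} add up to at least $c_WP(E)+\theta_\e\mathcal G_\delta+o(\theta_\e)$, where $\mathcal G_\delta\to\mathcal G$ as $\delta\to0$.}

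If $\beta\le2$, then \eqref{psi} and dominated convergence give
\[
\int_{-1}^12\psi_\e\,ds=c_W+\e\Big(\lambda b_W-\delta\int_{-1}^1\frac\rho{\sqrt W}\,ds\Big)+o(\e).
\]
If $\beta>2$, use the first bound in \eqref{psi} where $\rho\ge\theta_\e$, and the second elsewhere. This gives $|\psi_\e-\sqrt W|\le C\theta_\e^{\beta/2}$, so the same integral is $c_W+o(\theta_\e)$.

By \eqref{W}, $W\ge c\min\{\rho^\beta,\rho\}$ on $\R$. For small $\e$ the function $(W+\e h)^-$ therefore vanishes if $\beta\le1$. If $\beta>1$ it is supported in $\{\rho\le C\e^{1/(\beta-1)}\}$. In particular, $\frac1\e(W+\e h)^-\le C\e^{1/(\beta-1)}=o(\e)$ when $1<\beta<2$. When $\beta\ge2$ we have, uniformly for $|y|\le C$,
\[
\frac1\e(W+\e h)(\pm1+\theta_\e y)=\theta_\e\Big(\ell_\pm|y|^\beta+\frac{c_W\lambda}2y-\delta|y|+o(1)\Big).
\]
Now use \eqref{legendre} and $|\{u<0\}|\to V$. In all cases
\[
\frac1\e\int_\Omega(W+\e h)^-(u)\,dx\le\theta_\e\mathcal B(c_W|\lambda|/2+\delta)+o(\theta_\e).
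\]

\smallskip\noindent\textbf{Step 4.} \emph{We prove \eqref{lb1} and the bound $D_\e=O(\omega_\e)$.}

Let $J_\eta:=[-1+\eta,1-\eta]$. By Lemma \ref{select}(i), $R(s)\ge-(\Lambda+|\lambda|)\big||E_s|-V\big|$ for all $s$. If $\eta$ is small in terms of $\delta$ and $\e$ is small, then $2(\Lambda+|\lambda|)\psi_\e\le\delta/4$ outside $J_\eta$. By \eqref{massid}, the integral of $2\psi_\e R$ over $(-1,1)\setminus J_\eta$ is then at least $-\delta N_\e/2$. So \eqref{square} becomes
\begin{equation}\label{reduced}
\F_\e(u)\ge c_WP(E)+\theta_\e\mathcal G_\delta+o(\theta_\e)+D_\e+\int_{J_\eta}2\psi_\e R\,ds+\frac\delta4N_\e .
\end{equation}

For $s\in J_\eta$ we have $|E_s\triangle E|\le\|u-u_E\|_{L^1}/\eta\to0$. By (L$_0$), $R(s)\ge-o(1)\big||E_s|-V\big|$ uniformly on $J_\eta$. By \eqref{massid}, the last two terms of \eqref{reduced} thus have a nonnegative sum for small $\e$. Dropping $D_\e\ge0$ and letting $\e\to0$, and then $\delta\to0$, proves \eqref{lb1}. Keeping $D_\e$ and using the bound on $\F_\e(u)$ gives $D_\e=O(\omega_\e)$ for each fixed $\delta$.

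\smallskip\noindent\textbf{Step 5.} \emph{We show that $E_s$ stays away from $\partial\Omega$, and we prove \eqref{lb2}.}

Extend $t_\e$ continuously by constants outside $[-1,1]$, and set
\[
\phi:=\frac{t_\e(u)}{1+\eta},\qquad f:=\frac{|\e\Phi(\nabla u)-\psi_\e(u)|}{\gamma_\e}.
\]
Both functions vanish a.e.\ outside $\Omega$. Since $\sqrt\e=o(\gamma_\e)$, \eqref{psi} gives $\psi_\e\le(1+\eta)g_\e$ for small $\e$. So a.e.\ on $\{|u|<1\}$
\[
\Phi(\nabla\phi)=\frac{\e\Phi(\nabla u)}{(1+\eta)g_\e(u)}\le1+f,
\]
and $\nabla\phi=0$ a.e.\ elsewhere. By Step 4, $\|f\|^2_{L^2}=\e D_\e/\gamma_\e^2=o(\omega_\e)$.

For $s\in J_\eta$ put $t:=t_\e(s)/k_\eta$, where $k_\eta:=(1+\eta)(1+3\eta)$. Then $E_s=\{\phi>(1+3\eta)t\}$. By Lemma \ref{boundary}, $|E_s\setminus\Omega^{-t}|=o(\omega_\e)$ uniformly in $s$. Apply Lemma \ref{cut} to $E_s$, and then (L) to $E_s\cap\Omega^{-t}$. Since $t=O(\omega_\e)$, we get, uniformly on $J_\eta$,
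\[
R(s)\ge\frac{\mu\,t_\e(s)}{k_\eta}-o(1)\big||E_s|-V\big|-o(\omega_\e).
\]
Insert this in \eqref{reduced}, and use \eqref{massid} and \eqref{width}. It follows that
\[
\F_\e(u)\ge c_WP(E)+\theta_\e\mathcal G_\delta+\frac{\mu\,\omega_\e}{k_\eta}\int_{J_\eta}2\sqrt W\,T\,ds+o(\omega_\e).
\]
Letting $\e$, $\eta$, and $\delta$ tend to zero, in this order, proves \eqref{lb2}.
\end{proof}

\section{The Limsup Inequality}

\begin{theorem}\label{limsup}
Let $E$ satisfy {\rm(U)}. Then there are $u_\e\to u_E$ in $L^1(\Omega)$ such that
\[
\limsup_{\e\to0+}\frac{\F_\e(u_\e)-c_WP(E)-\theta_\e\mathcal G}{\omega_\e}\le a_W\mu .
\]
\end{theorem}

\begin{proof}
We place the whole transition layer inside a set $F_a$, so that the boundary condition holds automatically. For $\beta\ge2$ we also shift the bulk values, as in \cite{LM}.

Fix $\varphi\in C_c^\infty(\Omega\setminus\partial E)$, with $\varphi=0$ if $\beta<2$. Let $F:=F_a$, where
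\[
a:=\frac{P(E)}2\int_{-1}^1t_\e\,ds+\frac{\theta_\e}2\int_\Omega\varphi\,dx=O(\omega_\e).
\]
Define
\[
\hat u_\e:=t_\e^{-1}\big(\min\{\dist(\cdot,\R^n\setminus F),\,t_\e(-1)\}\big),\qquad v_\e:=\hat u_\e+\theta_\e\varphi .
\]
The function $\hat u_\e$ is Lipschitz and equals $1$ outside $F$. Moreover $\{\hat u_\e<s\}=F^{-t_\e(s)}$ for $|s|<1$. Since $d_F\to d_E$ uniformly, we have $v_\e\to u_E$ in $L^1(\Omega)$, and $\hat u_\e=u_E$ near the support of $\varphi$ for small $\e$. By (U) and the choice of $a$,
\[
\int_\Omega(1-v_\e)\,dx=\int_{-1}^1|F^{-t_\e(s)}|\,ds-\theta_\e\int_\Omega\varphi\,dx=2V+o(\omega_\e).
\]
Thus $v_\e$ has mass $m+o(\omega_\e)$.

We have $\e\Phi(\nabla\hat u_\e)=g_\e(\hat u_\e)$ a.e.\ on $\{|\hat u_\e|<1\}$. The coarea formula, (U), \eqref{excess}, and \eqref{width} give
\begin{align*}
\mathcal E_\e(\hat u_\e)&=\int_{-1}^1\Big(g_\e+\frac W{g_\e}\Big)P(F^{-t_\e(s)})\,ds\\
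&\le c_WP(E)+\lambda\Big(c_Wa-P(E)\int_{-1}^12\sqrt W\,t_\e\,ds\Big)+a_W\mu\,\omega_\e+o(\omega_\e).
\end{align*}
The factor of $\lambda$ equals $P(E)\int_{-1}^1q't_\e\,ds+\frac{c_W}2\theta_\e\int_\Omega\varphi\,dx$. Integrating by parts,
\[
\int_{-1}^1q't_\e\,ds=\e\int_{-1}^1\frac q{g_\e}\,ds=\theta_\e b_W+o(\theta_\e).
\]
Here we used dominated convergence for $\beta\le2$, and $t_\e(-1)=o(\theta_\e)$ for $\beta>2$.

Put $\ell:=\ell_-$ on $E$ and $\ell:=\ell_+$ on $\Omega\setminus E$. For $\beta\ge2$ we have $\theta_\e^\beta/\e=\theta_\e$. So in all cases \eqref{W} gives
\[
\mathcal E_\e(v_\e)=\mathcal E_\e(\hat u_\e)+\theta_\e\int_\Omega\ell|\varphi|^\beta\,dx+o(\theta_\e).
\]
We now correct the mass by Lemma \ref{mass}. This yields $u_\e\to u_E$ with
\begin{align*}
\F_\e(u_\e)\le{}&c_WP(E)+a_W\mu\,\omega_\e+o(\omega_\e)\\
&+\theta_\e\Big(b_W\lambda P(E)+\int_\Omega\Big(\ell|\varphi|^\beta+\frac{c_W\lambda}2\varphi\Big)dx\Big).
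\end{align*}
By \eqref{legendre} and $|\partial E|=0$, the infimum of the last integral over the allowed $\varphi$ is $-\mathcal B(c_W|\lambda|/2)$. A diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u_\e\to u$ and that $\F^{(2)}_\e(u_\e)$ is bounded above along a sequence. By Fatou's lemma and \eqref{constraint}, $u=u_E$ with $|E|=V$. Moreover, along that sequence,
\[
c_WP(E)\le\liminf\int_{-1}^12\sqrt{W(s)}\,P(\{u_\e<s\})\,ds\le\liminf\F_\e(u_\e)\le c_WI(V).
\]
So $E$ is isoperimetric. For such sets \eqref{limit} follows from Theorems \ref{geometry}, \ref{liminf}, and \ref{limsup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wulff}]
The Wulff inequality shows that $E$ is isoperimetric and satisfies (L$_0$) with $\lambda=(n-1)/r$. So \eqref{lb1} gives all the lower bounds.

Assume \eqref{enlarged}. As in \cite{DFL}, take for $F_a$ the ball of radius $r_a$, where $\kappa r_a^n=V+a$, centered at $x_0+\delta^{-1}(r_a-r)^+(y_0-x_0)$. For small $|a|$ it lies in $B_{r+\delta}(y_0)$ by convexity. Then (U) holds with $\mu=0$ and with remainders $O(a^2+t^2)$, so Theorem \ref{limsup} applies.

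If $\beta=2$, repeat the proof of Theorem \ref{limsup} with $\gamma_\e:=\e$. Then $a$ and $t_\e$ are still $O(\e|\log\e|)$, while the integral in \eqref{excess} is $O(\e^2)$. So every remainder $o(\omega_\e)$ in that proof becomes $o(\e)$.

Connectedness of $\Omega$ was used only for Lemma \ref{select}(i) at $v=V$ and for the field $X$ in Lemma \ref{mass}. Here the former follows from the Wulff inequality, and $X$ can be taken with support in $B_{r+\delta}(y_0)$.

Assume instead that $\Phi\in C^1$, so that $E$ is strictly convex. Since $\Omega$ is connected, there is a point $x\in\Omega\cap\partial E$. For $x'\notin\overline E$, let $\Omega'$ be the interior of the convex hull of $E\cup\{x'\}$. By strict convexity, $\Omega'\setminus E$ shrinks to $x$ as $x'\to x$. So we can choose $x'$ with $\Omega'\subset\Omega$. The set $E$ is isoperimetric in the convex domain $\Omega'$. Its multiplier is $(n-1)/r$ by the Wulff inequality, and $M_E=(n-1)P(E)/r$. Theorem \ref{geometry}, applied in $\Omega'$, gives (U) with $\mu=0$, and Theorem \ref{limsup} applies.
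\end{proof}

\section{Examples and Counterexamples}

\begin{example}\label{sq}
Let $Q$ be the unit square centered at $0$, let $\Phi$ be the Euclidean norm, and let $\pi/4<V<1$. By \cite{SZ}, the only isoperimetric set $E_*$ is the square with its corners rounded by quarter circles of radius $r$, where $V=1-(4-\pi)r^2$. Here $\lambda_{E_*}=1/r$ and $M_{E_*}=2\pi$, so $\mu_{E_*}=4/r-8>0$. For $W(s)=(1-s^2)^2$, Theorem \ref{main} gives
\[
\min\F_\e=\frac83P(E_*)+\frac23\Big(\frac4r-8\Big)\e|\log\e|+o(\e|\log\e|).
\]
\end{example}

\begin{example}\label{Lshape}
Let $\Phi(\xi)=|\xi_1|+|\xi_2|$, $\Omega=(0,2)^2\cup((0,3)\times(0,1))$, and $V=4$. Then \eqref{H} holds, and $E=(0,2)^2$ is a ball of volume $V$ for which \eqref{enlarged} fails.

Let $t$ be small and let $F\subset\Omega^{-t}$ with $|F|\ge3$. Let $w$ and $h$ be the measures of the essential projections of $F$ on the horizontal and vertical axes, and put $b:=2-2t$. Then $P(F)\ge2(w+h)$ and $1\le h\le b$. The vertical sections of $F$ have measure at most $h$ over an interval of length $b$, and at most $1-2t$ elsewhere. Hence
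\[
|F|\le bh+(w-b)(1-2t)\le b^2+(1-2t)(w+h-2b).
\]
It follows that $P(F)\ge4b+2(|F|-b^2)/(1-2t)$. This is (L) with $\lambda=2$ and $\mu=8$. In particular $I$ has a corner at $V$, since its left derivative there is $1$.

For $W$ even and $\beta<2$, Theorem \ref{liminf} shows that the $\Gamma$-liminf of $\F^{(2)}_\e$ at $u_E$ is at least $8c_W\tau_W>0$, although the Wulff shape fits.
\end{example}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $Q$, $V$, and $E_*$ be as in Example \ref{sq}. Let $R_0$ be the radial function of $Q$, and fix $L>\operatorname{Lip}R_0$. For small $\sigma>0$, let $\mathcal X$ be the set of star-shaped domains whose radial function $R$ satisfies $\operatorname{Lip}R\le L$ and $\|R-R_0\|_\infty\le\sigma$. It is a complete metric space for the uniform distance. For $\Omega\in\mathcal X$ take $m=|\Omega|-2V$, and put $\Delta_\e(\Omega):=\min\F^{(2)}_\e$. We shall find two dense classes of domains on which $\Delta_\e$ behaves differently, and then apply Baire's theorem.

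\smallskip\noindent\textbf{Step 1.} \emph{Each $\Delta_\e$ is continuous on $\mathcal X$.}

Both $I(V)$ and $\min\F_\e$ are lower semicontinuous in $\Omega$, by compactness. If $\Omega_j\to\Omega$, then $s_j\Omega\subset\Omega_j$ for some $s_j\to1$. Upper semicontinuity follows by dilating a minimizer and restoring the constraint. For sets we use a flow, and for functions we multiply $1-u$ by $s_j^{-2}$.

\smallskip\noindent\textbf{Step 2.} \emph{If $\sigma$ is small, then $\lim_{\e\to0+}\Delta_\e(\Omega)\ge c_*:=a_W\mu_{E_*}/2$ for every smooth $\Omega\in\mathcal X$.}

As $\Omega\to Q$, the isoperimetric sets of volume $V$ converge to $E_*$, and so do their perimeters. Choose $Z\in\mathcal Z$ with
\[
\int_{\partial E_*}(\lambda_{E_*}-H_{E_*})Z\cdot\nu\,d\mathcal H^1>\mu_{E_*}/2 .
\]
By Lemma \ref{resh} and \eqref{multiplier}, for small $\sigma$ every isoperimetric set $E$ of volume $V$ in any $\Omega\in\mathcal X$ satisfies
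\[
0<\lambda_E<k:=2\lambda_{E_*},\qquad\lambda_E\int_E\dv Z\,dx-\delta P(E;Z)>\mu_{E_*}/2 .
\]
If $\Omega$ is smooth, it satisfies \eqref{H}. The left side of the last inequality is then at most $\mu_E$, by Proposition \ref{contact}. The claim follows from Theorem \ref{main}.

\smallskip\noindent\textbf{Step 3.} \emph{Suppose that $\partial\Omega$ consists of finitely many arcs of circles of radius $1/k$, and that $\Omega$ lies locally on the inner side of each circle. Let $S$ be the set of their endpoints, and let $E$ be isoperimetric of volume $V$. Then for some $c>0$}
\begin{equation}\label{gap}
\dist(y,E)\ge c\dist(y,S)\qquad\text{for all }y\in\partial\Omega .
\end{equation}

We normalize $E$ so that $\partial E=\operatorname{spt}D\chi_E$. Suppose that $\partial E$ contains a point $x\in\partial\Omega\setminus S$. Take $\lambda_E<k'<k$, and let $D$ be the disk of radius $1/k'$ that is tangent to $\partial\Omega$ at $x$ and contains $\Omega$ locally. Let $A_h$ be the part of $E$ near $x$ that lies outside the concentric disk of radius $1/k'-h$. It has positive measure, and it shrinks to $x$ as $h\to0$. The divergence theorem for the radial unit field of $D$ gives
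\[
P(E\setminus A_h)\le P(E)-k'|A_h|\qquad\text{for a.e.\ small }h.
\]
By \eqref{firstvar} and \eqref{multiplier}, restoring the volume with a flow supported in $\Omega$ costs $(\lambda_E+o(1))|A_h|$. This contradicts minimality. Hence $\partial E\cap\partial\Omega\subset S$.

By interior regularity (see \cite{Mag}), each component of $\Omega\cap\partial E$ is a circle of radius $1/\lambda_E$, or an arc of such a circle with endpoints in $S$. The lengths of the components are bounded below, so they are finite in number. None of these arcs leaves a point of $S$ in the same direction as an arc of $\partial\Omega$. Indeed, since $\lambda_E<k$, it would then lie outside $\Omega$. This proves \eqref{gap}.

\smallskip\noindent\textbf{Step 4.} \emph{For the domains of Step 3, $\limsup_{\e\to0+}\Delta_\e(\Omega)\le0$.}

The level set $\{d_E=t\}$ is covered by the arcs parallel to those of $\partial E$ and by the circles of radius $|t|$ about the points of $S$. So $P(E^t)\le P(E)+C|t|$ for all $t$. By the coarea formula, $z_\e:=\tanh(d_E/\e)$ satisfies $\mathcal E_\e(z_\e)\le c_WP(E)+O(\e)$. Put
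\[
u_\e:=1-\min\{1,\e^{-1}\dist(\cdot,\R^2\setminus\Omega)\}\,(1-z_\e).
\]
In $\Omega$ this function differs from $z_\e$ only within distance $\e$ of $\partial\Omega$. There \eqref{gap} gives $d_E\ge c\dist(\cdot,S)-C\e$. The energy density of $u_\e$ in this strip is therefore at most $C\e^{-1}e^{-c\dist(\cdot,S)/\e}$, whose integral is $O(\e)$. Also $\|u_\e-u_E\|_{L^1}=O(\e)$. By Lemma \ref{mass}, $\min\F_\e\le c_WI(V)+O(\e)$.

\smallskip\noindent\textbf{Step 5.} \emph{We conclude.}

The smooth domains with $\operatorname{Lip}R<L$ and $\|R-R_0\|_\infty<\sigma$ are dense in $\mathcal X$. Divide the boundary of such a domain into short pieces, and replace each piece by an outward arc of radius $1/k$. This changes $R$ arbitrarily little in the Lipschitz norm. So the domains of Step 3 are dense as well. By Steps 1, 2, and 4, the sets
\[
\bigcup_{\e<1/j}\{\Delta_\e>c_*/2\},\qquad\bigcup_{\e<1/j}\{\Delta_\e<1/j\}\qquad(j\ge2)
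\]
are open and dense. By Baire's theorem their intersection is nonempty. Any domain in it satisfies the stated inequalities. Since the functionals are equicoercive, $\Gamma$-convergence would imply convergence of their minima, so there is no $\Gamma$-limit.
\end{proof}

\end{document}
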